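# Ricci flow of conformally compact metrics: a short proof on a closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahuaud proved that a smoothly conformally compact, asymptotically hyperbolic metric has a unique short-time normalized Ricci flow in the same class. We give a short proof. The equation for the compactified metric extends across the boundary to a degenerate parabolic system on a closed manifold. One maximum-principle estimate solves this system, and smoothness at the conformal boundary follows by restriction. We also include a direct proof of uniqueness.

## 1. Introduction

Let $M$ be the interior of a compact manifold with boundary $\overline M$ of dimension $n+1\ge2$, and let $x$ be a boundary defining function. A metric $h$ on $M$ is *smoothly conformally compact* if $\bar h=x^2h$ extends to a smooth metric on $\overline M$. It is *asymptotically hyperbolic* if, in addition, $|dx|_{\bar h}=1$ on $\partial M$. The normalized Ricci flow is

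$$\partial_t g=-2\operatorname{Ric}(g)-2ng,\qquad g(0)=h. \tag{1}$$

A solution on $[0,T]$ is *smoothly conformally compact* if $x^2g$ extends to a family of metrics that is smooth on $\overline M\times[0,T]$.

**Theorem.** *Let $h$ be smoothly conformally compact and asymptotically hyperbolic.*

**(a)** *For some $T>0$, (1) has a smoothly conformally compact solution $g$ on $[0,T]$ with $x^2g(t)=\bar h$ at every point of $\partial M$. In particular, each $g(t)$ is asymptotically hyperbolic and has the same conformal infinity as $h$.*

**(b)** *Every smooth solution of (1) on $M\times[0,T']$, $T'\le T$, with uniformly bounded Ricci curvature coincides with $g$. In particular, so does every smoothly conformally compact solution.*

The metrics $(1+2n\tau)\,g\big(\tfrac1{2n}\log(1+2n\tau)\big)$ then form a smoothly conformally compact solution of the unnormalized Ricci flow.

This is Theorem A of Bahuaud [2] at full strength. Uniqueness is obtained there, among solutions of bounded curvature, by quoting Chen and Zhu [5]. Part (b) covers that class. The separate stability theorem of [2] is not our subject.

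### Earlier proofs

Bahuaud constructs a solution by a contraction argument in weighted Hölder spaces on $M$. Two further iterations give tangential and then normal regularity at $\partial M$. The linear theory rests on Albin's construction of the heat kernel on a blown-up space and on Melrose's push-forward theorem.

The simplest earlier route known to me is due to Rochon [11]. He treats asymptotically complex hyperbolic metrics and notes that his method also reproves Bahuaud's theorem. Ammar [1] treats a large class of geometries at infinity that includes the conformally compact one. This route avoids the heat kernel and also handles polyhomogeneous metrics, which we do not consider. It requires a solution on the noncompact manifold, a term-by-term construction of its boundary expansion, and weighted parabolic Schauder theory to control the remainders.

Qing, Shi and Wu [10] use maximum principles on $M$ to preserve $C^2$ conformal compactness. Bahuaud and Woolgar [3] use the regularity theory of [2] to continue the solution for as long as its curvature stays bounded.

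### What is new

The contribution is the proof of (a), which removes boundary regularity as a separate problem. We extend $x$ and $\bar h$ to a closed manifold $N\supset\overline M$. In a suitable gauge, $u=x^2g$ satisfies

$$\partial_tu=x^2u^{pq}\nabla_p\nabla_qu+F(u,x\nabla u), \tag{2}$$

with $F$ smooth. This equation makes sense on all of $N$. When it is differentiated $k$ times, every term containing $\nabla^{k+1}u$ keeps a factor of $x$. The degenerate diffusion absorbs exactly such terms. We can therefore bound all ordinary derivatives of $u$ directly, including those transverse to $\partial M$.

The existence proof uses no weighted spaces, heat kernels, boundary expansions or existence theory on noncompact manifolds. The only PDE existence theorem it quotes is the one in DeTurck's proof [6] for closed manifolds.

The techniques have precedents. Estimating a regularized degenerate equation by the maximum principle goes back to Oleinik [9]. The principal part of (2) also occurs in Yang's local Ricci flow $\partial_tg=-2\chi^2\operatorname{Ric}(g)$ [15], which Xu [14] treats by Sobolev estimates. The proof of (b) is Kotschwar's energy argument [8], which becomes shorter in this setting. No result from these four papers is assumed.

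## 2. Standard facts

We use two pointwise identities and two facts about closed manifolds. The symbol $*$ denotes a linear combination of contractions.

**Conformal change** [4, Theorem 1.159]. For any metric $u$ in dimension $n+1$, on the set where $x>0$,

$$x^2\operatorname{Ric}(x^{-2}u)=x^2\operatorname{Ric}(u)+(n-1)\,x\operatorname{Hess}_ux+\big(x\Delta_ux-n|dx|_u^2\big)u, \tag{3}$$

where $\Delta_u=\operatorname{tr}_u\operatorname{Hess}_u$.

**DeTurck's identity** [12, Lemma 2.1]. Let $u,\gamma$ be metrics, and let $\nabla$ be the Levi-Civita connection of $\gamma$. The difference $\Gamma(u)-\Gamma(\gamma)=u^{-1}*\nabla u$ is a tensor. Define the vector field

$$V(u,\gamma)^i=u^{pq}\big(\Gamma(u)-\Gamma(\gamma)\big)^i_{pq},$$

where $u^{pq}$ is the inverse of $u$. Then

$$-2\operatorname{Ric}(u)+\mathcal L_{V(u,\gamma)}u=u^{pq}\nabla_p\nabla_qu+\mathcal R_\gamma(u)+u^{-1}*u^{-1}*\nabla u*\nabla u, \tag{4}$$

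with $\mathcal R_\gamma(u)=u^{-1}*u*\operatorname{Rm}(\gamma)$. Taking $u=\gamma$ shows that $\mathcal R_\gamma(\gamma)=-2\operatorname{Ric}(\gamma)$.

**Local existence** ([13, Chapter 15, §7]; see also [7]). On a closed manifold, consider a system

$$\partial_tu=a^{pq}(u)\nabla_p\nabla_qu+f(u,\nabla u)$$

for a section $u$ with values in an open subset of a vector bundle. Suppose that $a$ and $f$ are smooth, possibly depending on the base point, and that $(a^{pq})$ is a positive definite matrix of scalars. Then smooth initial data have a unique smooth solution for a short time.

**Maximum principle.** On a closed manifold, if $(a^{pq})\ge0$, $(\partial_t-a^{pq}\nabla_p\nabla_q)\psi\le C\psi$ and $\psi(0)\le1$, then $\psi\le e^{Ct}$.

## 3. Solving the degenerate system

**Proposition.** *Let $(N,\gamma)$ be a closed Riemannian manifold with Levi-Civita connection $\nabla$, and let $x\in C^\infty(N)$ be arbitrary. Let $F(u,\xi)\in S^2T_z^*N$ depend smoothly on $z\in N$, on a positive definite $u\in S^2T_z^*N$, and on $\xi\in T_z^*N\otimes S^2T_z^*N$. Then, for some $T>0$, there is a family of metrics $u$, smooth on $N\times[0,T]$, that solves (2) with $u(0)=\gamma$.*

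**Proof.** All norms are taken with respect to $\gamma$. For $0<\varepsilon\le1$ put $\rho=(x^2+\varepsilon)^{1/2}$. Then $|x|\le\rho$, and $\rho^2$ and all its derivatives are bounded independently of $\varepsilon$.

Let $u=u_\varepsilon$ be the maximal solution, on $[0,T_\varepsilon)$, of the strictly parabolic system

$$\partial_tu=a^{pq}\nabla_p\nabla_qu+F(u,x\nabla u),\qquad a^{pq}=\rho^2u^{pq},\qquad u(0)=\gamma. \tag{5}$$

Write $w=u-\gamma$, $U=(u,x\nabla u)$ and $P=\partial_t-a^{pq}\nabla_p\nabla_q$, so that $Pw=F(U)$. Call a time $\tau<\min(1,T_\varepsilon)$ *good* if

$$|w|,\ |\nabla w|,\ |\nabla^2w|\le\tfrac12\quad\text{on }N\times[0,\tau].$$

Up to a good time, $\frac12\gamma\le u\le\frac32\gamma$, and $U$ stays in a fixed compact subset of the domain of $F$.

**Claim.** *For each $k\ge0$ there is a constant $K_k$ such that, for every $\varepsilon$ and every good $\tau$,*

$$|\nabla^kw|^2\le K_k\,t\quad\text{on }N\times[0,\tau]. \tag{6}$$

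We argue by induction on $k$. Constants $C$ may depend on $k$, but not on $\varepsilon$ or $\tau$. By goodness and the induction hypothesis,

$$|\nabla^jw|\le C\qquad\text{for } j\le\ell:=\max(2,k-1).$$

Set $B=\rho|\nabla^{k+1}w|+|\nabla^kw|+1$. The main point is the bound

$$|P\nabla^kw|\le CB. \tag{7}$$

To prove it, differentiate $Pw=F(U)$ and commute derivatives:

$$P\nabla^kw=\sum_{j=0}^k a*\nabla^{k-j}\operatorname{Rm}(\gamma)*\nabla^jw+\sum_{j=1}^k\nabla^ja*\nabla^{k+2-j}w+\nabla^k\big(F(U)\big).$$

The first sum is bounded by $CB$. The second sum has three kinds of terms.

* If $j=1$, then $\nabla a=2x\,dx\otimes u^{-1}+\rho^2\nabla(u^{-1})$ has norm at most $C\rho$. The term is therefore bounded by $C\rho|\nabla^{k+1}w|$.
* If $2\le j<k$, then $|\nabla^ja|\le C$ and $|\nabla^{k+2-j}w|\le CB$.
* If $j=k\ge2$, then $|\nabla^ka|\le CB$ and $|\nabla^2w|\le\frac12$.

By the chain rule, $\nabla^k(F(U))$ is a sum of products $\nabla^{j_1}U*\dots*\nabla^{j_m}U$ with bounded coefficients, where $m\ge0$, $j_i\ge1$ and $\sum j_i\le k$. By the Leibniz rule,

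$$|\nabla^jU|\le C\Big(\rho|\nabla^{j+1}w|+\sum_{i\le j}|\nabla^iw|\Big).$$

This is at most $C$ for $j<\ell$, and at most $CB$ for every $j\le k$. Since $2\ell\ge2+(k-1)>k$, each product has at most one factor with $j_i\ge\ell$. Each product is thus bounded by $CB$, which proves (7).

Since $2a\ge\rho^2\gamma^{-1}$, the bound (7) and Young's inequality give

$$
\begin{aligned}
P|\nabla^kw|^2&=2\langle P\nabla^kw,\nabla^kw\rangle-2a^{pq}\langle\nabla_p\nabla^kw,\nabla_q\nabla^kw\rangle\\
&\le CB\,|\nabla^kw|-\rho^2|\nabla^{k+1}w|^2\\
&\le C\big(1+|\nabla^kw|^2\big).
\end{aligned}
$$

As $w(0)=0$, the maximum principle yields $1+|\nabla^kw|^2\le e^{Ct}$. Since $t\le1$, this gives (6) with $K_k=e^C$, and the Claim is proved.

Choose $T\in(0,1)$ with $T\max(K_0,K_1,K_2)<\frac14$. Then every $\tau<\min(T,T_\varepsilon)$ is good. Otherwise there would be a first time, before $T$, at which one of $|w|,|\nabla w|,|\nabla^2w|$ reaches $\frac12$. That time is good, so (6) gives a contradiction.

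Hence $u_\varepsilon\ge\frac12\gamma$ on $[0,\min(T,T_\varepsilon))$, and each spatial derivative of $u_\varepsilon$ is bounded there independently of $\varepsilon$. By (5), so is each space-time derivative. If $T_\varepsilon\le T$, the solution would extend smoothly to $T_\varepsilon$, and then beyond it by local existence. Thus $T_\varepsilon>T$.

By Arzelà–Ascoli, $u_\varepsilon$ converges in $C^\infty(N\times[0,T])$ along a sequence $\varepsilon\to0$. The limit satisfies $u\ge\frac12\gamma$ and $u(0)=\gamma$, and it solves (2). ∎

## 4. Existence: proof of (a)

Embed $\overline M$ as a smooth domain in a closed manifold $N$, for example its double. Extend $x$ to a smooth function on $N$, and extend $\bar h$ to a smooth metric $\gamma$ on $N$. Any extensions will do.

**The equation.** For a family of metrics $u$ on $N$, put

$$V=V(u,\gamma),\qquad V^\flat=u(V,\cdot),\qquad W=x^2V.$$

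On $M$, the metric $\hat g=x^{-2}u$ satisfies

$$x^2\mathcal L_W\hat g=x^2\mathcal L_Vu+2x\big(dx\otimes V^\flat+V^\flat\otimes dx-V(x)\,u\big).$$

By this formula and (3), the equation

$$\partial_t\hat g=-2\operatorname{Ric}(\hat g)-2n\hat g+\mathcal L_W\hat g \tag{8}$$

is equivalent on $M$ to

$$\partial_tu=x^2\big(-2\operatorname{Ric}(u)+\mathcal L_Vu\big)+2xG+2n\big(|dx|_u^2-1\big)u, \tag{9}$$

where

$$G=dx\otimes V^\flat+V^\flat\otimes dx-(n-1)\operatorname{Hess}_ux-\big(\Delta_ux+V(x)\big)u.$$

Equation (9) is defined on all of $N$. The field $V$ is linear in $\nabla u$, and $\operatorname{Hess}_ux=\nabla^2x+u^{-1}*\nabla u*dx$. Hence $G=G_0(u)+G_1(u)\nabla u$, with $G_0$ and $G_1$ smooth in $u$ and in the base point. By (4), equation (9) is exactly (2) with

$$F(u,\xi)=2n\big(|dx|_u^2-1\big)u+x^2\mathcal R_\gamma(u)+2xG_0(u)+2G_1(u)\xi+u^{-1}*u^{-1}*\xi*\xi.$$

The Proposition gives a smooth solution $u$ of (9) on $N\times[0,T]$ with $u(0)=\gamma$.

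**Boundary values.** At a point of $\partial M$, equation (9) is the ordinary differential equation

$$\partial_tu=2n\big(|dx|_u^2-1\big)u.$$

Since $|dx|_{\bar h}=1$ there, the initial value is an equilibrium. So $u(t)=\bar h$ at every point of $\partial M$.

**Removing the gauge.** Define diffeomorphisms $\phi_t$ of $N$ by $\partial_t\phi_t=-W\circ\phi_t$ and $\phi_0=\mathrm{id}$. The field $W=x^2V$ and its first derivatives vanish on $\partial M$. Hence $\phi_t(z)=z$ and $d\phi_t|_z=\mathrm{id}$ for $z\in\partial M$. No trajectory crosses $\partial M$, so $\phi_t(M)=M$. By (8), the family $g=\phi_t^*\hat g$ solves (1).

We have $\partial_t(x\circ\phi_t)=-(x\circ\phi_t)\cdot\big(xV(x)\big)\circ\phi_t$. Therefore

$$x\circ\phi_t=e^{-f_t}x,\qquad f_t=\int_0^t\big(xV_s(x)\big)\circ\phi_s\,ds.$$

The function $f$ is smooth on $N\times[0,T]$ and vanishes on $\partial M$. It follows that

$$x^2g(t)=e^{2f_t}\,\phi_t^*u(t)$$

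is a smooth family of metrics on $\overline M\times[0,T]$, equal to $\bar h$ at every point of $\partial M$. This proves (a). ∎

## 5. Uniqueness: proof of (b)

Let $g=x^{-2}\bar g$ be any smoothly conformally compact solution. In coordinates on $\overline M$, the quantities $x\Gamma(g)$ are smooth up to the boundary. Hence so are $x^2\operatorname{Rm}$ and $x^3D\operatorname{Rm}$, where $D$ is the connection of $g(t)$ and $\operatorname{Rm}$ is its $(1,3)$ curvature tensor. The $g$-norm of a $(1,m)$-tensor is $x^{m-1}$ times its $\bar g$-norm. Thus

$$|\operatorname{Rm}|_g+|D\operatorname{Rm}|_g\le C,\qquad |dx|_g\le Cx,\qquad d\mu_g=x^{-n-1}d\mu_{\bar g}. \tag{10}$$

In particular, the second assertion of (b) follows from the first.

Now let $g$ be the solution from (a), and let $\tilde g$ be a solution on $[0,T']$ with bounded Ricci curvature. Norms and integrals refer to $g(t)$. The Ricci bounds make both metrics uniformly equivalent to $h$, with bounded time derivatives. Following [8], put

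$$v=\tilde g-g,\qquad A=\Gamma(\tilde g)-\Gamma(g),\qquad Z=V(\tilde g,g)=\tilde g^{pq}A_{pq},\qquad \zeta=\tilde g(Z,\cdot).$$

Then $|v|\le Ct$ and $|A|+|Z|\le C|Dv|$.

**Evolution of $Z$.** Along (1),

$$\partial_t\Gamma(g)^i_{pq}=-g^{ij}\big(D_pR_{qj}+D_qR_{pj}-D_jR_{pq}\big).$$

This is bounded by (10). The contracted Bianchi identity gives $g^{pq}\partial_t\Gamma(g)_{pq}=0$, and likewise $\tilde g^{pq}\partial_t\Gamma(\tilde g)_{pq}=0$. Therefore

$$\partial_tZ=(\partial_t\tilde g^{pq})A_{pq}+(g^{pq}-\tilde g^{pq})\,\partial_t\Gamma(g)_{pq}=O\big(|Dv|+|v|\big). \tag{11}$$

**Evolution of $v$.** Identity (4) with $(u,\gamma)=(\tilde g,g)$ gives

$$\partial_tv=\tilde g^{pq}D_pD_qv-\mathcal L_Z\tilde g+\mathcal R_g(\tilde g)-\mathcal R_g(g)-2nv+O(|Dv|^2).$$

Here $\mathcal R_g(\tilde g)-\mathcal R_g(g)=O(|v|)$ by (10), and $(\mathcal L_Z\tilde g)_{ij}=D_i\zeta_j+D_j\zeta_i-2A^p_{ij}\zeta_p$. Hence

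$$\partial_tv_{ij}=D_p\big(\tilde g^{pq}D_qv_{ij}\big)-D_i\zeta_j-D_j\zeta_i+O\big(|v|+|Dv|^2\big). \tag{12}$$

**The energy.** For $\delta>0$ let $\chi=\max(x-\delta,0)^{n+1}$. This function is $C^1$, has compact support in $M$, and satisfies $|d\chi|\le Cx^{n+1}$. Set

$$E(t)=\int_M\chi^2\big(|v|^2+|Z|^2\big),\qquad I(t)=\int_Mx^{2n+2}|v|^2.$$

By (10), $I$ is bounded. Differentiate $E$ using (11) and (12), and integrate the first three terms of (12) by parts. Using $|Z|\le C|Dv|$, we obtain

$$E'\le CE+\int_M\Big[\big(C|v|-c\big)\chi^2|Dv|^2+C\chi|Dv|\big(\chi|Z|+|d\chi|\,|v|\big)\Big],$$

with $c,C>0$ independent of $\delta$.

Since $|v|\le Ct$, there is $t_0\in(0,T']$ such that $C|v|\le c/2$ on $[0,t_0]$. On that interval, Young's inequality gives $E'\le CE+CI$. As $E(0)=0$, it follows that $E(t)\le C\int_0^tI$. Letting $\delta\to0$, monotone convergence gives

$$I(t)\le C\int_0^tI(s)\,ds.$$

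By Gronwall's lemma, $v=0$ on $[0,t_0]$. The length $t_0$ depends only on bounds valid on all of $[0,T']$, so finitely many repetitions give $\tilde g=g$ throughout. ∎
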